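\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[A Poisson--Dirichlet theorem for Bianconi--Barab\'asi trees]
{A Poisson--Dirichlet theorem for Bianconi--Barab\'asi trees with unbounded fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the preferential attachment tree of Bianconi and Barab\'asi, and
more generally reinforced branching processes, with an unbounded fitness~$F$.
We assume that $-\log\PP(F>x)$ is smoothly regularly varying with index
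$\alpha\geq1$, as it is for exponential, gamma and Gaussian tails. We show
that the ranked degrees, divided by the number $n$ of vertices, converge in
distribution to the Poisson--Dirichlet law $\PD(a,0)$, where
$a=\alpha^{-1/(\alpha-1)}$, and $a=1/\e$ if $\alpha=1$. Almost surely, all but
a vanishing proportion of the edges lead to vertices that arrived at time
$n^{a/\alpha+o(1)}$. Condensation is therefore extensive, in contrast to the
known results for bounded fitness, but no finite number of hubs takes all
the edges.
\end{abstract}

\maketitle

\section{Introduction}

In a growing network, well connected nodes attract further links, yet a
latecomer of high quality can still overtake them. The model of Bianconi and
Barab\'asi~\cite{BB01a,BB01b} combines the two effects. Every vertex carries
an independent random fitness with law $\mu$, and a new vertex links to an
old one chosen with probability proportional to fitness times degree.
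Bianconi and Barab\'asi predicted a condensation phase, in which the fittest
vertex receives a positive fraction of all links.

For \emph{bounded} fitness, condensation was proved by Borgs, Chayes,
Daskalakis and Roch~\cite{Borgs}, see also~\cite{DO14}. They asked how the
links are distributed among the highest fitnesses, and how fast new vertices
take over. Dereich, Mailler and M\"orters~\cite{DMM} showed that, if $\mu$
varies regularly at its upper endpoint, the maximal degree is $o(n)$ in
probability. The condensate is then spread over many small vertices. The
largest degree for other bounded laws is studied in~\cite{MMS}.

Much less is known for \emph{unbounded} fitness, although exponential fitness
was already simulated in~\cite{BB01a}. There is no Malthusian parameter, the
edges escape to ever larger fitnesses, and almost all vertices are leaves,
see~\cite{Borgs,Iyer23}. When the process explodes in continuous time, the
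shape of the infinite tree is studied in~\cite{Iyer24,IL,Lod}. The unbounded
case is set aside in~\cite{DMM} for a companion paper, which to our knowledge
has not appeared. We know of no result giving the order of the maximal degree
for exponential or Gaussian fitness. This paper answers the following
questions.
\smallskip

{\it Does a vertex of macroscopic degree exist? If so, how many such hubs are
there, and how do they share the edges? When did they arrive, and how fit are
they?}
\smallskip

For tails of the form $\exp(-x^\alpha)$ with $\alpha\geq1$, our two main
results are the following.
\begin{itemize}
\item The ranked shares of the edges converge \emph{in distribution} to a
Poisson--Dirichlet law, whose parameter depends only on $\alpha$, see
Theorem~\ref{thm:A}. The limit is $\PD(1/\e,0)$ for exponential fitness and
$\PD(1/2,0)$ for Gaussian fitness.
\item \emph{Almost surely}, the hubs of the tree of size $n$ arrived at time
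$n^{b+o(1)}$ for an explicit~$b$, see Theorem~\ref{thm:B}. In the two examples
$b=1/\e$ and $b=1/4$.
\end{itemize}

Our starting point is the analysis of the disordered Chinese restaurant
process by Bj\"ornberg, Mailler, M\"orters and Ueltschi~\cite{BMMU}, which
builds on~\cite{DMM,MMS} and on the embedding of Athreya and
Karlin~\cite{AK}. In continuous time, a table of weight $F$ opened at time
$\tau$ grows like $\exp(F(t-\tau))$. The idea of~\cite{BMMU} is to read off
the shares of the largest tables from a Poisson limit for the largest
\emph{exponents} $F(t-\tau)$, and it applies to unbounded weights. In the
restaurant, tables are opened by an external Poisson clock. The gaps between
the top exponents then diverge, and one table, or at exceptional times two,
takes everything.

In the network there is no external clock. The current hubs create the
vertices among which their successors are found. This feedback keeps the gaps
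between the top exponents of order one, and it causes the two difficulties
that we have to resolve. First, the speed of the clock is unknown. We
determine it from a variational problem, in which the exponents are corrected
by an entropy term. Second, birth times depend on fitnesses. We restore
independence by cutting the tree at the few vertices that can become hubs.
The last step, from exponents with gaps of order one to a Poisson--Dirichlet
law, is the mechanism familiar from the random energy model~\cite{Ruelle} and
from sums of random exponentials~\cite{BBM}.

\subsection{Mathematical definition of the model}

We work with the reinforced branching processes of~\cite{DMM}. Fix
$\beta,\gamma\in(0,1]$ with $\beta+\gamma\geq1$, and a law $\mu$ on
$(0,\infty)$. A population is divided into families, numbered in order of
foundation. Their fitnesses $F_1,F_2,\ldots$ are i.i.d.\ with law~$\mu$. We
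start with one family of size one. At each step a family is selected with
probability proportional to its fitness times its size. Then, independently
of everything else,
\begin{itemize}
\item with probability $1-\beta$ the selected family gains one member, which
we call a \emph{reinforcement};
\item with probability $1-\gamma$ a new family of size one is founded;
\item with probability $\beta+\gamma-1$ both happen.
\end{itemize}
The selected family is the \emph{parent} of the new one. Let $D_i(n)$ be the
size of family $i$ at the end of the step in which family $n$ is founded.

The choice $\beta=\gamma=1$ gives the Bianconi--Barab\'asi tree: families are
vertices, and $D_i(n)$ is the degree of vertex $i$ in the tree with $n$
vertices, the root having initial degree one. The choice $\beta+\gamma=1$
gives a branching process with selection and house-of-cards mutation.

The types of the steps are i.i.d., so the number of reinforcements satisfies
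\begin{equation}\label{eq:lln}
R_n:=\sum_{i\leq n}(D_i(n)-1)=(\kappa+o(1))\,n
\quad\text{almost surely, where }\kappa=\gamma/\beta .
\end{equation}
In the tree, $R_n=n-1$. Let $P_n$ be the sequence of the shares
$(D_i(n)-1)/R_n$, ranked in decreasing order and completed by zeros, with
$P_n=(1,0,\ldots)$ if $R_n=0$. It takes values in
\[
\nabla=\Big\{p_1\geq p_2\geq\cdots\geq0\colon \sum_k p_k=1\Big\},
\]
which we equip with the $\ell^1$-norm $\|\cdot\|$. For $a\in(0,1)$, let
$\Delta=(\Delta_1\geq\Delta_2\geq\cdots)$ be the points of a Poisson process on
$(0,\infty)$ with intensity proportional to $x^{-1-a}\dd x$. The
Poisson--Dirichlet law $\PD(a,0)$ is the law of $\Delta/\|\Delta\|$,
see~\cite{PY}.

\subsection{Main results}

Put $H(x)=-\log\mu((x,\infty))$ and $Q(y)=\inf\{x\colon H(x)\geq y\}$. The
largest of $n$ fitnesses is close to $Q(\log n)$. We make the following
assumption throughout.

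\begin{assumption}\label{ass}
The support of $\mu$ is unbounded, $H$ is continuously differentiable near
infinity, and $xH'(x)/H(x)\to\alpha\in[1,\infty)$ as $x\to\infty$.
\end{assumption}

Examples are given in Table~\ref{tab} and Appendix~\ref{app:ex}. We define
\begin{equation}\label{eq:ab}
a=\begin{cases}\alpha^{-1/(\alpha-1)}&\text{if }\alpha>1,\\
1/\e&\text{if }\alpha=1,\end{cases}
\qquad\qquad b=\frac a\alpha ,
\end{equation}
and note that $a\in[1/\e,1)$ and $a^\alpha=b$.

\begin{theorem}\label{thm:A}
As $n\to\infty$, the sequence $P_n$ converges in distribution in $\nabla$ to
$\PD(a,0)$.
\end{theorem}

In particular, for every $k$, the $k$-th largest degree of the
Bianconi--Barab\'asi tree, divided by $n$, has a positive and non-degenerate
limit in law. Our second result identifies the hubs, and gives the growth of a
fixed vertex. For $\eta>0$ let
\[
W_n(\eta)=\Big\{i\leq n\colon \Big|\frac{\log i}{\log n}-b\Big|\leq\eta
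\ \text{ and }\ \Big|\frac{F_i}{Q(\log n)}-a\Big|\leq\eta\Big\}.
\]

\begin{theorem}\label{thm:B}
Almost surely the following hold.
\begin{itemize}
\item[(i)] For every $\eta>0$, we have
$\sum_{i\leq n,\,i\notin W_n(\eta)}(D_i(n)-1)=o(n)$.
\item[(ii)] If $\int_1^\infty\dd v/Q(v)=\infty$, which is always the case for
$\alpha>1$, then for every~$i$,
\[
\log D_i(n)\sim\frac{F_i}{a}\int_1^{\log n}\frac{\dd v}{Q(v)} .
\]
Otherwise every sequence $(D_i(n))_n$ is eventually constant.
\end{itemize}
\end{theorem}

By (i), the hubs are completely replaced while the tree grows from size $n$ to
size $n^{1+\eps}$. For standard exponential fitness, (ii) reads
$D_i(n)=(\log n)^{\e F_i+o(1)}$. Growth like a power of $\log n$ was suggested
by the simulations in~\cite{BB01a}.

Finally, the almost sure two-table theorem of~\cite{BMMU} has no analogue
here, with any number of hubs.

\begin{corollary}\label{cor}
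Almost surely, every element of $\nabla$ is a limit point of $(P_n)$. In
particular, the share of the largest family has $\liminf$ equal to zero and
$\limsup$ equal to one.
\end{corollary}

\begin{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
law of $F$ & limit of $P_n$ & arrival of hubs & their fitness & $F_i^{-1}\log D_i(n)$\\
\hline
$\mathrm{Exp}(1)$ & $\PD(1/\e,0)$ & $n^{1/\e+o(1)}$ & $\e^{-1}\log n$ & $\e\log\log n$\\
$|\mathcal N(0,1)|$ & $\PD(1/2,0)$ & $n^{1/4+o(1)}$ & $(\frac12\log n)^{1/2}$ & $(8\log n)^{1/2}$\\
\hline
\end{tabular}
\medskip
\caption{The results for exponential and Gaussian fitness. The last two
columns give the leading order.}\label{tab}
\end{table}

We state continuous-time versions of these results in Section~\ref{sec:CT},
and prove them in Sections~\ref{sec:clock} to~\ref{sec:PD}.

\section{The process in continuous time}\label{sec:CT}

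We use the construction of~\cite[Section~3.1]{DMM}, with time rescaled by a
constant. Let $(Y_i)$ be i.i.d.\ Yule processes of rate one started from one
individual, independent of $(F_i)$. Family $i$ is founded at time $\tau_i$,
where $\tau_1=0$, and has size
\[
Z_i(t)=Y_i\big(F_i(t-\tau_i)\big)\mathbf 1_{t\geq\tau_i}.
\]
Each jump of $Z_i$ after $\tau_i$ founds a new family with probability
$(\beta+\gamma-1)/\gamma$. In addition, family $i$ founds new families at rate
$(1-\gamma)F_iZ_i(t)/\gamma$. Thus family $i$ is selected at rate
$F_iZ_i(t)/\gamma$, the jump chain is the process of the introduction, and
$D_i(n)=Z_i(\tau_n)$. The limit $\tau_\infty$ of the times $\tau_n$ may be
finite, but each $Z_i(t)$ is defined for all $t$.

We write $N(t)=\sum_iZ_i(t)$ for $t<\tau_\infty$, and
\[
T(y)=\tau_{\lfloor\e^y\rfloor}\qquad(y\geq0).
\]
We call $T$ the \emph{clock}. By~\eqref{eq:lln}, almost surely,
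\begin{equation}\label{eq:N}
N(T(y))\leq(\kappa+2)\,\e^y\quad\text{for all large }y.
\end{equation}

\subsection{Notation and setting}

By Assumption~\ref{ass}, $H$ is eventually strictly increasing and regularly
varying with index $\alpha$, and $Q$ is its inverse near infinity. Hence, locally
uniformly in $z\in(0,\infty)$,
\begin{equation}\label{eq:rv}
H(zx)/H(x)\to z^\alpha\quad\text{and}\quad Q(zy)/Q(y)\to z^{1/\alpha}
\qquad\text{as }x,y\to\infty,
\end{equation}
see~\cite[Sections~1.3 and~1.5]{BGT}. We use this without further comment.

The martingale $\e^{-v}Y_i(v)$ converges almost surely and in $L^2$ to a
standard exponential variable $\zeta_i$, see~\cite[Chapter~III]{AN}. Put
\[
\overline Y_i=\sup_{v\geq0}\e^{-v}Y_i(v),\qquad
\underline Y_i=\inf_{v\geq0}\e^{-v}Y_i(v).
\]
Then $\EE\overline Y_i<\infty$ by Doob's inequality, and $\underline Y_i>0$
almost surely. Fix $c_0>0$ with $\PP(\underline Y_i\geq c_0)\geq1/2$. The
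following estimates concern only the i.i.d.\ pairs $(F_i,Y_i)$. They are proved
in Appendix~\ref{app:iid}.

\begin{lemma}\label{lem:iid}
Almost surely,
\begin{itemize}
\item[(i)] $\max\{F_i\colon i\leq\e^y,\ \underline Y_i\geq c_0\}\geq(1-o(1))Q(y)$
as $y\to\infty$;
\item[(ii)] $H(F_i)\leq(1+o(1))\log i$ as $i\to\infty$;
\item[(iii)] $\sum_{i\leq n}\overline Y_i\,\e^{H(F_i)}/i=O((\log n)^3)$ as
$n\to\infty$.
\end{itemize}
\end{lemma}

About $i\,\e^{-H(F_i)}$ of the first $i$ families are as fit as family $i$. We
add the logarithm of this number to the exponent, and define the \emph{score}
\[
S_i(n)=\log i-H(F_i)+F_i(\tau_n-\tau_i),\qquad i\leq n .
\]
Since $D_i(n)\leq(\overline Y_i\e^{H(F_i)}/i)\,\e^{S_i(n)}$,
Lemma~\ref{lem:iid}(iii) shows that there is an almost surely finite $C$ with
\begin{equation}\label{eq:score}
\sum_{i\in I}D_i(n)\leq C(\log n)^3\exp\Big(\max_{i\in I}S_i(n)\Big)
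\qquad\text{for all $n\geq2$ and }I\subseteq\{1,\ldots,n\}.
\end{equation}

When there are about $\e^y$ families, the natural unit of time is
\[
U(y)=y/Q(y).
\]
A family with $\log i=z'y$ and $H(F_i)=hy$ needs about
$(z-z'+h)h^{-1/\alpha}$ such units to reach the score $zy$. We compare this
cost with the increments of
\[
\Phi(z)=\frac1a\int_1^zv^{-1/\alpha}\,\dd v,\qquad z>0 .
\]

\begin{lemma}\label{lem:var}
For $0<h\leq z'\leq z$,
\[
(z-z'+h)\,h^{-1/\alpha}\geq\Phi(z)-\Phi(z'),
\]
with equality if and only if $h=z'=bz$.
\end{lemma}

\begin{proof}
The difference of the two sides is strictly concave in $z'\in[h,z]$, and it is
positive at $z'=z$. It therefore suffices to treat $z'=h$, where it equals
$f(h)=zh^{-1/\alpha}-\Phi(z)+\Phi(h)$. We have
$f'(h)=h^{-1/\alpha}(1/a-z/(\alpha h))$, so $f$ has its unique minimum at
$h=bz$. As $b^{1/\alpha}=a$,
\[
f(bz)=\frac{z^{1-1/\alpha}}a\Big(1-\int_b^1v^{-1/\alpha}\,\dd v\Big).
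\]
The integral equals one. Indeed, $b=1/\e$ if $\alpha=1$, and
$b^{1-1/\alpha}=1/\alpha$ if $\alpha>1$.
\end{proof}

\subsection{Results in continuous time}

The first result determines the clock.

\begin{theorem}\label{thm:clock}
Almost surely, locally uniformly in $z\in(0,\infty)$,
\[
\frac{T(zy)-T(y)}{U(y)}\to\Phi(z)\qquad\text{as }y\to\infty .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
By Theorem~\ref{thm:clock},
$T(\e y)-T(y)\sim a^{-1}\int_y^{\e y}\dd v/Q(v)$. We sum these increments. If
$\int_1^\infty\dd v/Q(v)=\infty$, we get
$\tau_n\sim a^{-1}\int_1^{\log n}\dd v/Q(v)$, and the claim follows from
$\log Z_i(t)\sim F_it$. Otherwise $\tau_\infty<\infty$, and
$D_i(n)\leq Z_i(\tau_\infty)<\infty$.
\end{proof}

The second result is the Poisson limit for the largest families. Let $\Delta$
be the ranked points of a Poisson process of intensity
$\Gamma(1+a)\,a\,x^{-1-a}\dd x$.

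\begin{theorem}\label{thm:PPP}
There are $\sigma$-fields $\cG_n$ and random non-increasing sequences
$\Delta^{(n)}\in\ell^1\setminus\{0\}$ such that
\begin{itemize}
\item[(i)] for each $m$ and all large $n$, the $\sigma$-field $\cG_n$ contains the
history up to time $\tau_m$;
\item[(ii)] $\EE[f(\Delta^{(n)})\mid\cG_n]\to\EE f(\Delta)$ in probability, for every
bounded continuous $f\colon\ell^1\to\mathbb R$;
\item[(iii)] $\big\|P_n-\Delta^{(n)}/\|\Delta^{(n)}\|\big\|\to0$ in probability.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor}]
Theorem~\ref{thm:A} follows from (ii) and~(iii), because normalisation is
continuous on $\ell^1\setminus\{0\}$.

We next check that $\PD(a,0)$ charges every non-empty open set
$O\subseteq\nabla$. Such a set contains a vector $p$ with finitely many, say
$k$, non-zero entries. The points of $\Delta$ below one have a finite sum, and
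are independent of the others. For large $r$, with positive probability there
are exactly $k$ points above one, within distance one of $rp_1,\ldots,rp_k$
respectively. If $r$ is large enough, this gives
$q:=\PP(\Delta/\|\Delta\|\in O)>0$.

Let $G$ be an event in the history up to time $\tau_m$. By (i)--(iii),
\[
\PP\big(G\cap\{P_n\in O\text{ infinitely often}\}\big)
\geq\liminf_{n\to\infty}\PP(G\cap\{P_n\in O\})\geq q\,\PP(G).
\]
L\'evy's zero--one law shows that $P_n\in O$ infinitely often, almost surely.
The corollary follows since $\nabla$ is separable.
\end{proof}

Theorems~\ref{thm:clock}, \ref{thm:B}(i) and~\ref{thm:PPP} are proved, in this
order, in the next three sections.

\section{The clock: Proof of Theorem~\ref{thm:clock}}\label{sec:clock}

A single fit family forces the population to grow, and this bounds the
increments of $T$ from above. Conversely, fast growth requires a fit family
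with a high score, and this bounds them from below. Both bounds refer to a
much earlier time, which drops out when we subtract them.

\subsection{Fit families force growth}

\begin{lemma}\label{lem:upper}
Almost surely, for all $z,\eps>0$, all sufficiently small $\delta\in(0,z)$ and
all $\delta'\in(0,\delta)$,
\[
\limsup_{y\to\infty}\ \sup_{z'\in[\delta',\delta]}
\Big(\frac{T(zy)-T(z'y)}{U(y)}-\Phi(z)+\Phi(z')\Big)\leq\eps .
\]
\end{lemma}

\begin{proof}
Let $z_0\leq z_1$ range over a compact subset of $(0,\infty)$. By
Lemma~\ref{lem:iid}(i) there is $i\leq\e^{z_0y}$ with
$\underline Y_i\geq c_0$ and $F_i\geq(z_0^{1/\alpha}-o(1))Q(y)$.
By~\eqref{eq:N},
\[
c_0\exp\big(F_i(T(z_1y)-T(z_0y))\big)\leq Z_i(T(z_1y))\leq(\kappa+2)\e^{z_1y}.
\]
Therefore, uniformly,
\begin{equation}\label{eq:step}
T(z_1y)-T(z_0y)\leq\big(z_1z_0^{-1/\alpha}+o(1)\big)U(y).
\end{equation}
We apply~\eqref{eq:step} along a chain from $z'$ to $z$. Its number of steps
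will be bounded for $z'\in[\delta',\delta]$, so the errors add up to $o(1)$. It
remains to choose the chain so that the costs $z_1z_0^{-1/\alpha}$ of its steps
add up to at most $\Phi(z)-\Phi(z')+\eps$.

If $\alpha>1$, take $l\geq0$ with $zb^{l+1}<z'\leq zb^l$, and use the chain
$z',zb^l,zb^{l-1},\ldots,z$. The first step costs at most
$\delta^{1-1/\alpha}/b$, which is small. By Lemma~\ref{lem:var}, each further
step costs exactly the increment of $\Phi$.

If $\alpha=1$, let $\ell=\log(z/z')$ and use $m=\lceil\ell\rceil$ steps of equal
ratio. The total cost is
\[
m\,\e^{\ell/m}=\e\,m\,\e^{-(m-\ell)/m}=\e\,\ell+O(1/\ell)
=\Phi(z)-\Phi(z')+O(1/\ell),
\]
and $\ell\geq\log(z/\delta)$ is large.
\end{proof}

\subsection{Growth requires fit families}

We fix the constants
\[
L=\log\frac{10\,\e\,(\kappa+2)}\kappa,\qquad B=3L,\qquad
\eps_0=\frac{\kappa a}{8(\kappa+2)B},\qquad\theta=\frac{\eps_0^\alpha}2 .
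\]
Note that $B>2$. For an integer $j\geq1$, \emph{stage} $j$ is the time interval
$(T(j-1),T(j)]$. We call it \emph{slow} if its length exceeds $B/(aQ(j))$, and
\emph{fast} otherwise.

\begin{lemma}\label{lem:dich}
Almost surely, for all large $j$, if stage $j$ is fast, then
\[
\sum_{i\colon F_i>\eps_0Q(j)}Z_i(T(j))\geq\kappa\,\e^j/4 .
\]
\end{lemma}

\begin{proof}
As long as $N\leq(\kappa+2)\e^j$, the families of fitness at most $\eps_0Q(j)$
are reinforced at total rate at most $(\kappa+2)\e^j\eps_0Q(j)$. Count the
reinforcements of this kind that occur within time $B/(aQ(j))$ after $T(j-1)$,
while $N\leq(\kappa+2)\e^j$. Their number is stochastically dominated by a
Poisson variable of mean $\kappa\e^j/8$. By the Borel--Cantelli lemma it is
less than $\kappa\e^j/4$ for all large $j$. If stage $j$ is fast, then
by~\eqref{eq:N} the count includes all reinforcements of these families during
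the stage. By~\eqref{eq:lln} the stage contains at least $\kappa\e^j/2$
reinforcements in total, for large~$j$. The remaining ones go to families of
fitness larger than $\eps_0Q(j)$.
\end{proof}

\begin{lemma}\label{lem:lower}
Almost surely, for every compact $K\subset(0,\infty)$, every $\eta>0$ and all
large~$y$, the following holds. For each integer $j$ with $j/y\in K$ there is an
integer $j'\in[\theta j,j)$ with
\[
T(j)-T(j')\geq(1-\eta)\,U(y)\big(\Phi(j/y)-\Phi(j'/y)\big).
\]
\end{lemma}

\begin{proof}
All error terms below are uniform in $j$. If stage $j$ is slow, take $j'=j-1$.
The claim holds because $B>2$ and
\[
U(y)\big(\Phi(j/y)-\Phi((j-1)/y)\big)=\frac{1+o(1)}{aQ(j)} .
\]

Suppose that stage $j$ is fast. By Lemma~\ref{lem:dich} and~\eqref{eq:score}
there is $i\leq\e^j$ with $F_i>\eps_0Q(j)$ and
$S_i(\lfloor\e^j\rfloor)\geq j-4\log j$. Put
\[
j'=\lfloor\log i\rfloor,\qquad z=j/y,\qquad z'=j'/y,\qquad h=H(F_i)/y .
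\]
As $F_i$ is large, so is $i$, and Lemma~\ref{lem:iid}(ii) gives
\[
(\eps_0^\alpha-o(1))\,z\leq h\leq z'+o(1),\qquad z'\leq z .
\]
In particular $j'\geq\theta j$, and $z,z',h$ stay in a compact subset of
$(0,\infty)$. Since $\tau_i\geq T(j')$ and $F_i=(h^{1/\alpha}+o(1))Q(y)$, the
bound on the score yields
\[
T(j)-T(j')\geq\frac{j-4\log j-\log i+H(F_i)}{F_i}
=\big((z-z'+h)h^{-1/\alpha}-o(1)\big)U(y).
\]
The cost $(z-z'+h)h^{-1/\alpha}$ is at least $h^{1-1/\alpha}$, and hence bounded
away from zero. This shows that $j'<j$, and it allows us to absorb additive
errors $o(1)$ into the factor $1-\eta$. By Lemma~\ref{lem:var} and uniform
continuity, the cost is at least $\Phi(z)-\Phi(z')-o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clock}}

Fix $z,\tilde z,\eps>0$. Choose $\delta<\min(z,\tilde z)$ so small that
Lemma~\ref{lem:upper} applies to $\tilde z$ and $\eps$. Starting from
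$j=\lfloor zy\rfloor$, apply Lemma~\ref{lem:lower} with $K=[\delta,z]$
repeatedly, until an integer $j^*\leq\delta y$ is reached. Then
$j^*/y\in[\theta\delta,\delta]$. We add up the inequalities. Since $\eta$ is
arbitrary and $\Phi$ is bounded on $[\theta\delta,z]$, we obtain
\[
T(zy)-T(j^*)\geq\big(\Phi(z)-\Phi(j^*/y)-o(1)\big)U(y).
\]
On the other hand, by Lemma~\ref{lem:upper},
\[
T(\tilde zy)-T(j^*)\leq\big(\Phi(\tilde z)-\Phi(j^*/y)+\eps+o(1)\big)U(y).
\]
Subtracting, and letting $\eps\downarrow0$, gives
\[
\liminf_{y\to\infty}\frac{T(zy)-T(\tilde zy)}{U(y)}\geq\Phi(z)-\Phi(\tilde z).
\]
Exchanging $z$ and $\tilde z$ gives the matching upper bound. The convergence
is locally uniform because $T$ is monotone and $\Phi$ is continuous.\qed

\section{Locating the hubs: Proof of Theorem~\ref{thm:B}(i)}\label{sec:hubs}

Families whose fitness has order $Q(\log n)$ are controlled by their scores.
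This does not work for families of lower fitness, because the youngest of them
have a score close to $\log n$. For those we use a lower bound on the mean
fitness of the population.

\begin{lemma}\label{lem:fit}
Almost surely, for all $\eps\in(0,1)$ and $\eta>0$ there is $c>0$ such that, for
all large~$n$,
\[
\sum_{i\leq n,\ i\notin W_n(\eta),\ F_i>\eps Q(\log n)}D_i(n)\leq n^{1-c}.
\]
\end{lemma}

\begin{proof}
Let $y=\log n$. For $i\leq n$ with $F_i>\eps Q(y)$, put $z'=(\log i)/y$ and
$h=H(F_i)/y$. As before, $\eps^\alpha-o(1)\leq h\leq z'+o(1)$ and $z'\leq1$.
Since $\tau_i=T(z'y)$, Theorem~\ref{thm:clock} gives, uniformly in $i$,
\[
S_i(n)/y=z'-h+h^{1/\alpha}\big(\Phi(1)-\Phi(z')\big)+o(1).
\]
By Lemma~\ref{lem:var} with $z=1$, the continuous function on the right is
smaller than one on the compact set $\{\eps^\alpha\leq h\leq z'\leq1\}$, except
possibly at $(z',h)=(b,b)$. If $i\notin W_n(\eta)$, then $(z',h)$ is bounded
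away from this point, because $F_i/Q(y)=h^{1/\alpha}+o(1)$ and
$b^{1/\alpha}=a$. Hence $S_i(n)\leq(1-2c)y$ for some $c>0$ and all these~$i$.
Now apply~\eqref{eq:score}.
\end{proof}

\begin{lemma}\label{lem:mean}
There is a constant $c_1>0$ such that, almost surely, for all large $j$ and all
$t\in[T(j),T(j+1))$,
\[
\frac1{N(t)}\sum_iF_iZ_i(t)\geq c_1Q(j).
\]
\end{lemma}

\begin{proof}
Call stage $j$ \emph{led} if, at time $T(j)$, the families of fitness larger
than $aQ(j)/2$ have total size at least $\kappa\e^j/5$. By~\eqref{eq:N} it
suffices to show that all large stages are led, and then we may take
$c_1=a\kappa/(10\,\e\,(\kappa+2))$. This follows by induction from three facts,
each of which holds almost surely.

\emph{For large $j$, a fast stage $j$ is led.} Combine Lemma~\ref{lem:dich}
with Lemma~\ref{lem:fit}, applied with $n=\lfloor\e^j\rfloor$, $\eps=\eps_0$ and
$\eta=a/4$.

\emph{For large $j$, if stage $j$ is led, then stage $j+1$ is fast.} Condition on
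the history up to $T(j)$. From then on, the total size of the families in the
definition dominates a Yule process of rate $aQ(j)/2$, started from
$m\geq\kappa\e^j/5$ individuals. After time $2L/(aQ(j))$, this process has mean
$\e^Lm\geq2(\kappa+2)\e^{j+1}$ and variance at most $\e^{2L}m$. By Chebyshev's
inequality it then exceeds $(\kappa+2)\e^{j+1}$, except with probability at most
$4/m$. These probabilities are summable in $j$. By the Borel--Cantelli lemma
and~\eqref{eq:N}, for all large led stages $j$,
\[
T(j+1)-T(j)\leq\frac{2L}{aQ(j)}\leq\frac B{aQ(j+1)} .
\]

\emph{Infinitely many stages are fast.} Otherwise we would have
\[
T(2j)-T(j)\geq\sum_{l=j+1}^{2j}\frac B{aQ(l)}=(B+o(1))\,\Phi(2)\,U(j),
\]
which contradicts Theorem~\ref{thm:clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Fix a rational $\eps\in(0,1)$. Let $M_n$ be the number of steps, among the first
$\lceil2n/\beta\rceil$, at which the selected family has fitness at most
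$\eps Q(\log n)$. Almost surely, for large $n$, these steps include all those up
to time $\tau_n$, and only $O(\sqrt n)$ of them occur by time
$T(\lceil\frac12\log n\rceil)$.

Consider a later step. Given the past, the probability that it contributes to
$M_n$ is at most $\eps Q(\log n)$ divided by the current mean fitness. By
Lemma~\ref{lem:mean}, for large $n$, this is at most
\[
\frac{\eps\,Q(\log n)}{c_1Q(\frac12\log n)}\leq\frac{3\eps}{c_1}.
\]
By Azuma's inequality and the Borel--Cantelli lemma, for all large $n$, the
number $M_n$ exceeds the sum of the conditional probabilities by at most
$n^{2/3}$. Hence $\limsup M_n/n\leq6\eps/(\beta c_1)$. Together with
Lemma~\ref{lem:fit}, this gives
\[
\limsup_{n\to\infty}\frac1n\sum_{i\leq n,\ i\notin W_n(\eta)}(D_i(n)-1)
\leq\frac{6\eps}{\beta c_1},
\]
and we let $\eps\downarrow0$.
\end{proof}

\section{The Poisson limit: Proof of Theorem~\ref{thm:PPP}}\label{sec:PD}

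In this section we write
\[
y=\log n,\qquad X=aQ(y),\qquad V=y/X=U(y)/a .
\]
Thus $X$ is the fitness of a hub, and $V$ will turn out to be its age. If
$x=(1+o(1))X$, then Assumption~\ref{ass} and~\eqref{eq:ab} give
\begin{equation}\label{eq:H}
H(x)=(b+o(1))\,y,\qquad H'(x)=(a+o(1))\,V .
\end{equation}
`With high probability' means with probability tending to one as $n\to\infty$.

It is convenient to attach the fitnesses, Yule processes and founding
mechanisms to the nodes of the genealogical (Ulam--Harris) tree of families,
instead of to their ranks in the order of foundation. The resulting process has
the same law. The founding time of a family is now determined by the data of
its strict ancestors, and it is defined even if it exceeds $\tau_\infty$.

\subsection{Cutting the tree at the candidates}

By Theorem~\ref{thm:B}(i) there is a deterministic sequence $\eps_n\downarrow0$
such that, with high probability,
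\begin{equation}\label{eq:W}
\sum_{i\leq n,\ i\notin W_n(\eps_n)}(D_i(n)-1)\leq\eps_nn .
\end{equation}
Let $\sigma=T((b-2\eps_n)y)$, which is a stopping time. By
Theorem~\ref{thm:clock} there is a deterministic sequence $\delta=\delta_n\to0$
with $\delta\geq\max(\eps_n/a,1/y)$ such that, with high probability,
$T((b+\eps_n)y)\leq\sigma+\delta V$. Put
\[
J=(\sigma,\sigma+\delta V],\qquad x_-=(1-\sqrt\delta)X .
\]
A \emph{candidate} is a family that is founded during $J$ and has fitness larger
than $x_-$. It is \emph{primary} if none of its strict ancestors is a candidate.
We write $\mathcal C$ for the set of primary candidates, and $s_v$ for the
founding time of $v\in\mathcal C$.

Let $\cG_n$ be generated by the history up to time $\sigma$, together with the
following exploration of the process during $J$. We follow all families except
the candidates and their descendants. When a followed family founds a
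candidate, we record the time and the parent, but nothing else about the
candidate. The followed families have bounded fitness, so the exploration does
not explode and $\mathcal C$ is finite. Part~(i) of Theorem~\ref{thm:PPP} is
clear.

The exploration uses the data of a primary candidate only through the event
that its fitness exceeds $x_-$, and it does not use the data of its descendants.
This gives the following form of the branching property.
\begin{equation}\label{eq:branch}
\parbox{0.85\textwidth}{Given $\cG_n$, the primary candidates have independent
fitnesses $F_v$ with law $\mu(\,\cdot\mid(x_-,\infty))$, independent Yule
processes $Y_v$, and they initiate independent copies of the process with these
initial data.}
\end{equation}

\begin{lemma}\label{lem:cand}
There is a deterministic sequence $\delta'_n\to0$ such that, with high
probability,
\begin{itemize}
\item[(i)] there are at most $n^{\delta'_n}$ candidates, all are founded before
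$\tau_n$, and all have fitness at most $(1+\delta_n')X$;
\item[(ii)] every candidate is primary;
\item[(iii)] $W_n(\eps_n)$ is non-empty and consists of candidates of fitness at
least $(1-\delta)X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix a small $\eta>0$. By Theorem~\ref{thm:clock}, with high probability $J$
ends before $T((b+\eta)y)$, so all candidates are among the first $n^{b+\eta}$
families. By~\eqref{eq:H}, the expected number of these families with fitness
larger than $x_-$ is $n^{\eta+o(1)}$. With high probability none of them has
fitness larger than $Q((b+2\eta)y)\sim(1+2\eta/b)^{1/\alpha}X$. As $\eta$ is
arbitrary, (i) follows.

(ii) Condition on $\cG_n$ and let $v\in\mathcal C$. By~\eqref{eq:branch}
and~\eqref{eq:H}, the probability that $F_v>2X$ is at most $n^{-c}$, for a
constant $c>0$. Suppose that $F_v\leq2X$, and follow $v$ and its descendants
until the first descendant of fitness larger than $x_-$ is founded. When these
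families have $m$ members in total, they are selected at rate at most
$2Xm/\gamma$, and each selection adds at most two members. The expected number
of foundations within time $\delta V$, up to and including that first one, is
therefore at most $\exp(4X\delta V/\gamma)=n^{o(1)}$. Each new family
independently has fitness larger than $x_-$ with probability $n^{-b+o(1)}$. So
$v$ has a candidate among its descendants with conditional probability at most
$n^{-c}+n^{-b+o(1)}$. We sum over $v\in\mathcal C$ on the $\cG_n$-measurable
event $\{|\mathcal C|\leq n^{\delta_n'}\}$, which has high probability by~(i).

(iii) The set is non-empty by~\eqref{eq:W} and~\eqref{eq:lln}. Its elements are
founded after $\sigma$, and no later than $T((b+\eps_n)y)$. Their fitness is at
least $(a-\eps_n)Q(y)\geq(1-\delta)X>x_-$.
\end{proof}

\subsection{The exponents of the candidates}

We evaluate the exponents at a $\cG_n$-measurable time, chosen so that the
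largest of them are close to $y$. For $v\in\mathcal C$, $t>\sigma+\delta V$ and
$u\in\mathbb R$, let
\[
p_v(t,u)=\PP\big(F_v(t-s_v)>y+u\mid\cG_n\big).
\]
With $x=(y+u)/(t-s_v)$, this equals $\exp(H(x_-)-H(x))$ if $x\geq x_-$, and one
otherwise. The function $\Lambda(t)=\sum_{v\in\mathcal C}p_v(t,0)$ is continuous
and non-decreasing.

\begin{lemma}\label{lem:tn}
There is a $\cG_n$-measurable time $t_n$ such that, with high probability,
$\Lambda(t_n)=1$ and $t_n-\sigma\leq(1+3\delta)V$. Moreover,
$(t_n-\sigma)/V\to1$ in probability.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. At time $\sigma+(1-\eta)V$, an exponent larger than $y$
requires a fitness larger than $X/(1-\eta)$. Hence
$p_v(\sigma+(1-\eta)V,0)\leq n^{-c}$ for some $c=c(\eta)>0$. By
Lemma~\ref{lem:cand}(i), $\Lambda(\sigma+(1-\eta)V)\to0$ in probability.

Now let $t^+=\sigma+\delta V+V/(1-\delta)$, which is at most
$\sigma+(1+3\delta)V$ for large $n$. Let
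$p^*=\exp(H(x_-)-H((1-\delta)X))$. Then $p_v(t^+,0)\geq p^*$ for all
$v\in\mathcal C$. By~\eqref{eq:H} we have $-\log p^*\sim a\sqrt\delta\,y$, so
$p^*\to0$. Given $\cG_n$, the probability that no primary candidate has fitness
at least $(1-\delta)X$ is $(1-p^*)^{|\mathcal C|}\geq\exp(-2p^*|\mathcal C|)$.
By Lemma~\ref{lem:cand}(ii) and (iii), this tends to zero in probability. Hence
$\Lambda(t^+)\geq p^*|\mathcal C|\to\infty$ in probability.

Let $t_n$ be the first time in $[\sigma+V/2,t^+]$ at which $\Lambda$ equals one,
and let $t_n=t^+$ if there is none.
\end{proof}

For $v\in\mathcal C$ we define the centred exponent and the approximate rescaled
size
\[
\xi_v=F_v(t_n-s_v)-y,\qquad \Delta_v^*=\zeta_v\,\e^{\xi_v}.
\]
Let $\Delta^{(n)}$ be the ranked sequence of the $\Delta^*_v$, completed by zeros.
If $\mathcal C$ is empty, let $\Delta^{(n)}=(1,0,\ldots)$.

\begin{proof}[Proof of Theorem~\ref{thm:PPP}(ii)]
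Every subsequence has a further subsequence along which the conclusions of
Lemma~\ref{lem:tn} hold almost surely. We work along such a subsequence and
condition on $\cG_n$. Then $t_n-s_v=(1+o(1))V$ uniformly in $v$. The fitness
$x_v=y/(t_n-s_v)$ that is needed for $\xi_v>0$ satisfies
\[
(1-3\delta)X\leq x_v\leq(1+o(1))X .
\]
Since $\delta\geq1/y$, we have $(x_v-x_-)V\geq(\sqrt\delta-3\delta)y\to\infty$.
Together with~\eqref{eq:H}, this has three consequences.

First, $\max_vp_v(t_n,0)\to0$. Second, for fixed $u\in\mathbb R$ and large $n$ we
have $x_v(1+u/y)>x_-$, and therefore, uniformly in $v$,
\begin{equation}\label{eq:ratio}
\frac{p_v(t_n,u)}{p_v(t_n,0)}=\exp\big(H(x_v)-H(x_v(1+u/y))\big)\to\e^{-au}.
\end{equation}
Third, let $a'=(1+a)/2<1$. For large $n$ we have $H'\leq a'(t_n-s_v)$ on
$[x_-,x_v]$, so that
\begin{equation}\label{eq:left}
p_v(t_n,-u)\leq\e^{a'u}\,p_v(t_n,0)\qquad\text{for all }u\geq0 .
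\end{equation}

The $\xi_v$ are conditionally independent by~\eqref{eq:branch}, and
$\Lambda(t_n)=1$. By~\eqref{eq:ratio} they form a null array with
$\sum_v\PP(\xi_v>u\mid\cG_n)\to\e^{-au}$. Hence, on each half-line
$(-M,\infty)$, they converge in law to a Poisson process of intensity
$a\,\e^{-au}\dd u$. The Yule processes $Y_v$ are i.i.d.\ marks, independent of
the $\xi_v$. For integers $M\geq1$, \eqref{eq:left} gives
\begin{equation}\label{eq:tail}
\EE\Big[\sum_{v\colon\xi_v\leq-M}\overline Y_v\,\e^{\xi_v}\Bigm|\cG_n\Big]
\leq\EE\overline Y_1\sum_{l\geq M}\e^{-l}\,\e^{a'(l+1)} .
\end{equation}
The right-hand side does not depend on $n$, and it tends to zero as
$M\to\infty$. Since $\zeta_v\leq\overline Y_v$, it follows that $\Delta^{(n)}$
converges in law in $\ell^1$ to the ranked points $\zeta\e^\xi$ of the marked
limiting process. These points form a Poisson process, and the expected number
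of them above $x$ is $\EE[(\zeta/x)^a]=\Gamma(1+a)x^{-a}$.
\end{proof}

\subsection{Return to discrete time}

The time $\tau_n$ depends on the candidates. We show that it differs from $t_n$
by $O(1/X)$. Over such a short period all candidates grow by the same factor,
so their shares do not change.

\begin{proof}[Proof of Theorem~\ref{thm:PPP}(iii)]
We claim that, for every $u_0>0$,
\begin{equation}\label{eq:shift}
\sup_{|u|\leq u_0}\ \sum_{v\in\mathcal C}
\Big|\frac{Z_v(t_n+u/X)}n-\e^u\Delta_v^*\Big|\to0\qquad\text{in probability.}
\end{equation}
Indeed, with $w=y+\xi_v+uF_v/X$ we have
\[
Z_v(t_n+u/X)/n=\e^{\xi_v+uF_v/X}\,\e^{-w}Y_v(w).
\]
By Lemma~\ref{lem:cand}(i), $\max_v|F_v/X-1|\to0$ in probability. So, with high
probability, the term of $v$ in~\eqref{eq:shift} is at most
$2\e^{2u_0}\overline Y_v\e^{\xi_v}$. By~\eqref{eq:tail}, the terms with
$\xi_v\leq-M$ have a small sum if $M$ is large. The number of the other terms is
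tight, and so are their values $\xi_v$. For them $w\to\infty$, and thus
$\e^{-w}Y_v(w)-\zeta_v\to0$ in probability, uniformly in $u$. This
proves~\eqref{eq:shift}.

By Lemma~\ref{lem:cand}, \eqref{eq:W} and~\eqref{eq:lln},
\begin{equation}\label{eq:total}
\frac1n\sum_{v\in\mathcal C}Z_v(\tau_n)\to\kappa
\qquad\text{and}\qquad
\frac1n\sum_{i\leq n,\ i\notin\mathcal C}(D_i(n)-1)\to0
\qquad\text{in probability.}
\end{equation}
The function $t\mapsto\sum_{v\in\mathcal C}Z_v(t)$ is non-decreasing, and by
part~(ii) the sums $\|\Delta^{(n)}\|$ are tight in $(0,\infty)$. We
apply~\eqref{eq:shift} at $u=\pm u_0$ for large $u_0$, and compare
with~\eqref{eq:total}. This shows that the variables $u_n=X(\tau_n-t_n)$ are
tight. We may therefore put $u=u_n$ in~\eqref{eq:shift}. It follows that
$\e^{u_n}\|\Delta^{(n)}\|\to\kappa$ and, because $|\mathcal C|=o(n)$, that
\[
\sum_{v\in\mathcal C}\Big|\frac{Z_v(\tau_n)-1}{R_n}
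-\frac{\Delta_v^*}{\|\Delta^{(n)}\|}\Big|\to0\qquad\text{in probability.}
\]
The other families are negligible by~\eqref{eq:total}. Ranking does not increase
$\ell^1$-distances, so the proof is complete.
\end{proof}

\section{Further discussion}

\subsection*{Related models}
Godr\`eche and Luck~\cite{GL10} argued, on the basis of simulations and
heuristics, that the condensed phase of the Bianconi--Barab\'asi model contains
an infinite hierarchy of macroscopic vertices with fluctuating sizes. For the
bounded fitness laws treated in~\cite{DMM} this is not the case.
Theorem~\ref{thm:A} shows that such a picture is correct for the unbounded laws
considered here. Freeman and Jordan~\cite{FJ} proved extensive condensation in a
different model, in which a new vertex chooses the fittest of several sampled
vertices.

Optimising over the birth time and the fitness of a mutant, as in
Section~\ref{sec:clock}, also gives superexponential growth rates in other
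branching models. See~\cite{Durrett} for tumour growth with random fitness
increments, and~\cite{PKTM} for selection and mutation in discrete generations.

\subsection*{Open problems}
Our results do not cover $\alpha<1$. Lemma~\ref{lem:var} remains true, but the
chain argument in Lemma~\ref{lem:upper} fails, because the earliest steps of a
chain are then the most expensive. We expect the arrival exponent of the hubs,
and with it the Poisson--Dirichlet parameter, to oscillate on the scale
$\log\log n$, but we have no proof. At the other end, $a\to1$ as
$\alpha\to\infty$. This suggests that condensation is not extensive when
$xH'(x)/H(x)\to\infty$. It would also be interesting to extend
Theorem~\ref{thm:A} to networks in which each new vertex brings a fixed number
$m\geq2$ of edges, where~\eqref{eq:branch} is not available.

\appendix

\section{Proof of Lemma~\ref{lem:iid}}\label{app:iid}

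Since $H$ is eventually continuous and strictly increasing,
$\PP(H(F_1)>u)=\e^{-u}$ for all large $u$.

(i) Fix $\eta\in(0,1)$. For a large integer $j$, the probability that no
$i\leq\e^j$ has both $H(F_i)>(1-\eta)j$ and $\underline Y_i\geq c_0$ is at most
$\exp(-\frac12\lfloor\e^j\rfloor\e^{-(1-\eta)j})$. This is summable in $j$. The
claim follows from the Borel--Cantelli lemma, monotonicity in $y$,
and~\eqref{eq:rv}.

(ii) The probabilities $\PP(H(F_i)>(1+\eta)\log i)$ equal $i^{-1-\eta}$ for large
$i$, and so they are summable.

(iii) For $i\geq2$ we have
$\EE[\e^{H(F_i)}\mathbf 1_{H(F_i)\leq2\log i}]=O(\log i)$. Also,
$\overline Y_i$ is integrable and independent of $F_i$. Hence
\[
\sum_{i\geq2}\frac{\overline Y_i\,\e^{H(F_i)}\mathbf 1_{H(F_i)\leq2\log i}}
{i(\log i)^3}
\]
has finite expectation. By (ii), almost surely only finitely many of the
indicators vanish, so the series also converges without them. This
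implies~(iii).\qed

\section{Examples of fitness distributions}\label{app:ex}

Suppose that $\mu$ has a continuous density $f$ near infinity, with
$f(x)\sim Cx^p\exp(-cx^\alpha)$ for some $C,c>0$, $p\in\mathbb R$ and
$\alpha\geq1$. By l'H\^opital's rule,
$\mu((x,\infty))\sim f(x)/(c\alpha x^{\alpha-1})$. Thus
$H'(x)\sim c\alpha x^{\alpha-1}$ and $H(x)\sim cx^\alpha$, so
Assumption~\ref{ass} holds with $Q(y)\sim(y/c)^{1/\alpha}$. This covers the
exponential and gamma laws ($\alpha=1$), any Gaussian law conditioned to be
positive ($\alpha=2$), and the Weibull laws of shape $\alpha\geq1$.

If $H(x)=x/(\log x)^2$ for large $x$, the assumption holds with $\alpha=1$ and
$Q(y)\sim y(\log y)^2$. By Theorem~\ref{thm:B}(ii), every vertex then has a
finite degree in the infinite tree. The ranked shares nevertheless converge to
$\PD(1/\e,0)$.

\end{document}
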